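\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}
\def\bC{\mathbb{C}}\def\bD{\mathbb{D}}\def\bG{\mathbb{G}}
\def\bP{\mathbb{P}}\def\bQ{\mathbb{Q}}\def\bZ{\mathbb{Z}}
\def\cA{\mathcal{A}}\def\cD{\mathcal{D}}\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}\def\cK{\mathcal{K}}\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}\def\cP{\mathcal{P}}\def\cU{\mathcal{U}}
\def\fm{\mathfrak{m}}\def\fn{\mathfrak{n}}\def\fp{\mathfrak{p}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Ce}{\check{\mathcal{C}}}
\newcommand{\RcHom}{\mathbf{R}\mathcal{H}om}
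\newcommand{\RHom}{\mathbf{R}\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\title{Duality for log canonical flips and flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A flip or flop is governed by a sheaf of $\bZ$-graded algebras. Yeung proved, for log terminal varieties in characteristic zero, that this algebra is Gorenstein and that its two local cohomology complexes are dual. We extend his theorem to log canonical flips, under a necessary Cohen-Macaulay condition on the source alone, and we determine exactly which log canonical flops satisfy it. Under the same condition on both sides, we prove it for threefolds with isolated singularities in every characteristic. We show that it fails for some log canonical Gorenstein threefold flops, for some Gorenstein threefold flips, and for some smooth flips and flops in every positive characteristic.
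\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The two sides of a flip or flop are not related by a morphism, and this makes their homological invariants hard to compare. Following Reid \cite{Rei92} and Thaddeus \cite{Tha96}, one can instead present both sides as quotients of a single variety with a $\bG_m$-action. In \cite{Yeu19}, Yeung found a duality between the two unstable loci of this action, and used it to study derived categories under flips and flops (see also \cite{Yeu20b}). The purpose of this paper is to find out how far this duality extends.

Throughout, we consider a \emph{log flip}
\begin{equation}\label{logflip}
X^- \xrightarrow{\ \pi^-\ } Y \xleftarrow{\ \pi^+\ } X^+ .
\end{equation}
Thus $\pi^\pm$ are small projective birational morphisms of normal varieties over a field $k$, and we are given a Weil divisor $D$ such that $\pm D$ is $\bQ$-Cartier and $\pi^\pm$-ample on $X^\pm$. Here we identify Weil divisors on the three varieties, and we write $K$ for their canonical divisor. Put
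\[
\cA := \bigoplus_{i\in\bZ}\cO_Y(iD), \qquad \cK := \bigoplus_{i\in\bZ}\cO_Y(K+iD).
\]
Let $\RG_+$ and $\RG_-$ denote local cohomology with respect to the ideals generated by $\cA_{>0}$ and $\cA_{<0}$. A dualizing complex $\omega^\bullet$ on $Y$ defines a functor $\bD_Y$ on the derived category $\cD(\Gr\cA)$ of quasi-coherent graded modules, with weight components $\bD_Y(\cM)_i=\RcHom(\cM_{-i},\omega^\bullet)$.

\begin{defn}
The log flip has \emph{type $a\in\bZ$} if $K-aD$ is Cartier on $Y$. It is a \emph{flip} if $D=K$, in which case we take $a=1$. It is a \emph{strongly crepant flop} if it has type $0$. We say that $X^\pm$ is \emph{$D$-Cohen-Macaulay} if $\cO_{X^\pm}(iD)$ is a Cohen-Macaulay sheaf for every $i\in\bZ$.
\end{defn}

The last condition holds if $X^\pm$ is Cohen-Macaulay and $D$ is Cartier on it. It also holds if $X^\pm$ is klt of characteristic zero \cite[Corollary 5.25]{KM98}. For a log flip of type $a$, we study the following two statements:
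\begin{enumerate}
\item[(D)] For some dualizing complex on $Y$, there is an isomorphism
\[
\RG_+(\cA)(a)[1]\cong\bD_Y(\RG_-(\cA))\quad\text{in }\cD(\Gr\cA).
\]
\item[(G)] The ring $\cA(U)$ is Gorenstein for every affine open $U\subset Y$.
\end{enumerate}
The main theorem of \cite{Yeu19} proves (D) and (G) for flips and strongly crepant flops in characteristic zero, when $X^\pm$ are projective with rational Gorenstein singularities and $D$ is Cartier on both. It is remarked there that proper klt varieties can be treated in the same way. Our main result settles the log canonical (lc) case.

\begin{thm}\label{main}
Let $k$ have characteristic zero, and let $X^-$ be log canonical.
\begin{enumerate}
\item Suppose that \eqref{logflip} is a flip, or more generally has type $a>0$. Then {\rm (D)} and {\rm (G)} both hold if and only if $X^-$ is $D$-Cohen-Macaulay. In particular, they hold for every flip of a Gorenstein lc variety.
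\item Suppose that \eqref{logflip} is a strongly crepant flop. Then {\rm (D)} and {\rm (G)} both hold if and only if $X^-$ and $X^+$ are $D$-Cohen-Macaulay and the sum of the trace maps
\begin{equation}\label{trace}
R^j\pi^-_*\omega_{X^-}\oplus R^j\pi^+_*\omega_{X^+}\longrightarrow\cH^j(\omega_Y^\bullet)
\end{equation}
is bijective for all $j>0$. If no lc center of $X^-$ is contained in the exceptional locus of $\pi^-$, it is enough that $X^-$ be $D$-Cohen-Macaulay.
\end{enumerate}
\end{thm}

No properness is required, and part (1) assumes nothing about the singularities of $X^+$. It also covers $a\ge2$, where the argument of \cite{Yeu19} leaves out the weights $-a<i<0$. We deduce it from the following statement, which applies to every flip in the minimal model program of an lc pair.

\begin{thm}\label{pairs}
Let $k$ have characteristic zero, and let $(X^-,\Delta)$ be an lc pair. Suppose that $-(K+\Delta)$ is $\pi^-$-ample, or that it is $\pi^-$-nef and no lc center of the pair is contained in the exceptional locus of $\pi^-$. Then $\cA$ is Cohen-Macaulay if and only if $X^-$ is $D$-Cohen-Macaulay. In this case
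\[
\RG_+(\cK)[1]\cong\bD_Y(\RG_-(\cA)).
\]
\end{thm}

For klt pairs, the Cohen-Macaulay property is in line with the known log terminality of Cox rings of Fano type varieties and morphisms \cite{Bro13,GOST15,BM21}. Log canonicity of Cox rings of Calabi-Yau type was proved in \cite{KO15}, but log canonicity does not imply the Cohen-Macaulay property. Nor does the proof in \cite{Yeu19} extend, because the vanishing on which it rests is false for lc flips (Example \ref{elliptic}).

Our second result allows arbitrary isolated singularities, as well as positive characteristic. By a contracted curve we mean a curve in a fiber of $\pi^\pm$.

\begin{thm}\label{other}
Let \eqref{logflip} be a flip or a strongly crepant flop, with $X^-$ and $X^+$ both $D$-Cohen-Macaulay. Then {\rm (D)} and {\rm (G)} hold in each of the following cases.
\begin{enumerate}
\item The characteristic is zero, and $X^\pm$ are klt at the generic point of every contracted curve.
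\item The characteristic is positive, the fibers of $\pi^\pm$ have dimension at most one, and $X^\pm$ are strongly $F$-regular at the generic point of every contracted curve.
\item The characteristic is positive, \eqref{logflip} is a flip, and $Y$ is $F$-pure.
\end{enumerate}
In particular, they hold over any perfect field if $X^\pm$ are threefolds with isolated singularities.
\end{thm}

The hypotheses on the singularities and on the characteristic enter \cite{Yeu19} mainly through a vanishing theorem. One might therefore hope that (D) and (G) hold for all flips and strongly crepant flops between Gorenstein varieties. This is false.

\begin{thm}\label{counter}
Both {\rm (D)} and {\rm (G)} fail for some log flip of each of the following kinds, with $X^\pm$ projective and Gorenstein, and $D$ Cartier on $X^\pm$.
\begin{enumerate}
\item Over $\bC$, in every dimension $n\ge3$: a strongly crepant flop with $X^-$ and $X^+$ log canonical, and a flip with $X^+$ log canonical.
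\item Over every algebraically closed field of positive characteristic: a strongly crepant flop, and a flip, with $X^-$ and $X^+$ smooth.
\end{enumerate}
\end{thm}

Thus log canonicity of $X^-$ cannot be dropped from Theorem \ref{main}(1), and \eqref{trace} cannot be dropped from Theorem \ref{main}(2), even in the lowest possible dimension. The examples in (2) have relative Picard number two and large dimension. We do not know whether there are smooth examples of relative Picard number one, or of dimension four.

We now describe the proof of Theorem \ref{pairs}. First, we reorganize the $3\times3$ diagram of \cite[Section 5]{Yeu19} into a single complex $\Omega$, and deduce that the duality is equivalent to $\cA$ being Cohen-Macaulay near the image of the exceptional locus. Next, a general section $s$ of negative weight is shown to be part of a log canonical boundary on $\Spec_Y\cA$. A tensor power argument then reduces us to a theorem of Ma, Schwede and Shimomoto on Du Bois divisors, and shows that the Cohen-Macaulay property can be tested after inverting $s$. But inverting $s$ leaves only an open subset of $X^-$.

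\medskip
\textbf{Conventions.} The field $k$ is perfect, and varieties are integral and separated. The boundary of a pair is an effective $\bQ$-divisor. We put $n=\dim Y$. The canonical dualizing complex $\omega_X^\bullet$ of a normal variety is shifted so that its lowest cohomology sheaf $\omega_X=\cO_X(K_X)$ lies in degree $0$. Unless stated otherwise, $\bD_Y$ is defined using $\omega_Y^\bullet$. Degrees in $\bZ$-graded objects are called weights.

\section{The graded ring of a log flip}

By \cite[Proposition 3.5]{Yeu19}, the algebra $\cA$ is finitely generated, we have $X^+=\Proj_Y\cA_{\ge0}$ and $X^-=\Proj_Y\cA_{\le0}$, and the sheaf on $X^\pm$ associated to $\cA(i)$ is $\cO(iD)$. By smallness, $\pi^\pm_*\cO(E)=\cO_Y(E)$ for every Weil divisor $E$. Let $B\subset Y$ be the zero set of $\sum_{i>0}\cA_i\cA_{-i}$. Its complement is the locus where $D$ is $\bQ$-Cartier, and $\pi^\pm$ are isomorphisms over it.

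When $Y$ is affine, we write
\[
A=\bigoplus_i H^0(Y,\cO(iD))\,t^i\subset k(Y)[t,t^{-1}],\qquad W=\Spec A .
\]
We put $I^+=A_{>0}A$, $I^-=A_{<0}A$ and $W^\pm=W\setminus V(I^\pm)$. The preimage $W_U$ of the smooth locus $U\subset Y$ is a $\bG_m$-torsor over $U$. For a $\bQ$-divisor $E$ on $Y$, let $E_W$ be the closure of the pullback of $E|_U$. The next lemma is standard (cf.\ \cite{HK11}).

\begin{lem}\label{divisors}
The variety $W$ is normal of dimension $n+1$, and $W\setminus W_U$ has codimension at least two. For a rational function $f$ and a rational $m$-canonical form $\sigma$ on $Y$, we have
\[
\dv_W(ft^i)=(\dv f+iD)_W,\qquad \dv_W\bigl(\sigma\otimes(dt/t)^m\bigr)=(\dv\sigma)_W .
\]
In particular, the graded canonical module of $A$ is $\omega_A\cong H^0(Y,\cK)$.
\end{lem}

\begin{proof}
By reflexivity, $A=H^0(W_U,\cO)$. Hence $A$ is normal. Moreover $W\setminus W_U$ contains no prime divisor, since otherwise some rational function would have poles along that divisor only. If $D=\dv g$ on an open subset of $U$, then $u=t/g$ is a coordinate on the torsor, and $\sigma\otimes(dt/t)^m=\sigma\otimes(du/u)^m$. This gives both formulas, and the last statement follows by taking $m=1$.
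\end{proof}

\begin{lem}\label{charts}
The variety $W^\pm$ is Cohen-Macaulay if and only if $X^\pm$ is $D$-Cohen-Macaulay.
\end{lem}

\begin{proof}
Let $0\neq s\in A_{\pm d}$ with $d>0$, and let $R=(A_s)_0$ be the coordinate ring of the corresponding affine chart of $X^\pm$. As a module over $R[s,s^{-1}]$, the ring $A_s$ is the direct sum of the finite modules $(A_s)_i[s,s^{-1}]$ for $0\le i<d$. So it is Cohen-Macaulay if and only if all the $R$-modules $(A_s)_i=H^0(\Spec R,\cO(iD))$ are.
\end{proof}

To construct examples, we will go in the opposite direction (cf.\ \cite[Section 1]{Tha96}).

\begin{lem}\label{rings}
Let $A$ be a normal $\bZ$-graded domain, finitely generated over $k$. Suppose that for each sign, $V(I^\pm)$ has codimension at least two and is the common zero set of $A_{\pm1}$. Then $A$ is the ring of a log flip over $Y=\Spec A_0$, the maps $W^\pm\to X^\pm$ are $\bG_m$-torsors, and $D$ is Cartier on $X^\pm$. If $\omega_A\cong A(a)$, then $K\sim aD$.
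\end{lem}

\begin{proof}
For $f\in A_{\pm1}$ we have $A_f=(A_f)_0[f,f^{-1}]$. So $W^+$ and $W^-$ are torsors over $X^+:=\Proj A_{\ge0}$ and $X^-:=\Proj A_{\le0}$. These varieties are normal, as is $Y$. The set $W^+\cap W^-$ is the preimage of the open set $Y^\circ=Y\setminus V(A_1A_{-1})$, over which $\pi^\pm$ are isomorphisms. Its complement has codimension at least two, so $\pi^\pm$ are small. A nonzero $t\in A_1$ defines a Cartier divisor $D$ on $X^\pm$, with $\pm D$ relatively ample. By normality, $A_i=H^0(W^+\cap W^-,\cO)_i=H^0(Y,\cO(iD))\,t^i$. The last statement follows from Lemma \ref{divisors}.
\end{proof}

\section{Duality of local cohomology complexes}

In this section the log flip and the characteristic are arbitrary. We use the following facts from \cite[Section 2]{Yeu19} and \cite{Yeu20a}. There are exact triangles $\RG_\pm(\cA)\to\cA\to\Ce_\pm$ in $\cD(\Gr\cA)$. Over an affine open set, $\Ce_\pm$ is the \v{C}ech complex on homogeneous generators of $I^\pm$ whose weights have sign $\pm$, and
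\begin{equation}\label{cech}
(\Ce_\pm)_i\cong\RR\pi^\pm_*\cO(iD).
\end{equation}
On objects whose weight components are bounded with coherent cohomology, $\bD_Y$ commutes with restriction to open subsets. Over an affine open set it is the graded Hom functor $\RHom_{A_0}(-,\omega_Y^\bullet)$.

Let $\cP$ be a cone of $\cA\to\Ce_-\oplus\Ce_+$, and put $\Omega:=\bD_Y(\cP)$. The octahedral axiom gives exact triangles $\Ce_\pm\to\cP\to\RG_\mp(\cA)[1]$. Dualizing, we obtain exact triangles
\begin{gather}
\Omega\longrightarrow\bD_Y(\Ce_-)\oplus\bD_Y(\Ce_+)\longrightarrow\bD_Y(\cA),\label{tri1}\\
\bD_Y(\RG_\mp(\cA))[-1]\longrightarrow\Omega\longrightarrow\bD_Y(\Ce_\pm).\label{tri2}
\end{gather}
By \eqref{cech} and Grothendieck duality,
\begin{equation}\label{groth}
\bD_Y(\Ce_\pm)_i\cong\RR\pi^\pm_*\RcHom(\cO(-iD),\omega^\bullet_{X^\pm}).
\end{equation}

\begin{prop}\label{omega}
We have $\cH^j(\Omega)=0$ for $j<0$, and $\cH^0(\Omega)\cong\cK$. Moreover, $\RG_+(\Omega)[1]\cong\bD_Y(\RG_-(\cA))$.
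\end{prop}

\begin{proof}
The complexes $\bD_Y(\cA)$ and $\bD_Y(\Ce_\pm)$ lie in degrees $\ge0$, and $\cH^0\bD_Y(\cA)=\cK$. By \eqref{groth}, the weight components of $\cH^0\bD_Y(\Ce_\pm)$ are the reflexive sheaves $\cO_Y(K+iD)$. The maps $\cH^0\bD_Y(\Ce_\pm)\to\cK$ are isomorphisms outside $B$, and hence everywhere. The first statement now follows from \eqref{tri1}.

For the second, we apply $\RG_+$ to \eqref{tri2} with the upper signs. Locally, $\Ce_+$ is a finite complex of finite sums of modules $A_f$ with $f\in I^+$. Since $f$ acts invertibly on the dual of $A_f$, we get $\RG_+\bD_Y(\Ce_+)=0$. By \eqref{cech} and Serre vanishing, $\RG_-(\cA)_i=0$ for $i\ll0$. So the cohomology of $\bD_Y(\RG_-(\cA))$ vanishes in large weights. It is therefore $I^+$-power torsion, and $\RG_+$ leaves this complex unchanged.
\end{proof}

\begin{thm}\label{criterion}
Consider the following conditions:
\begin{enumerate}
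\item $\cA$ is Cohen-Macaulay;
\item $\Omega$ is concentrated in degree $0$;
\item $\RG_+(\cK)[1]\cong\bD_Y(\RG_-(\cA))$.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)$. If $(3)$ holds for some choice of dualizing complex, then $(1)$ holds over a neighborhood of $B$.
\end{thm}

\begin{proof}
Proposition \ref{omega} gives $(2)\Rightarrow(3)$. For the rest we may assume that $Y$ is affine. Over $Y\setminus B$ we have $\Omega\cong\bD_Y(\cA)$. There, (2) says that all $\cA_i$ are Cohen-Macaulay, and so does (1), by Lemma \ref{charts}.

Let $y\in B$ be a closed point with ideal $\fn\subset A_0$. Then $\fm_y=\fn\oplus\bigoplus_{i\neq0}A_i$ is a maximal ideal of $A$. The non-Cohen-Macaulay locus of $A$ is defined by a graded ideal $\mathfrak c$, and $\mathfrak c\subset\fm_y$ if and only if $\mathfrak c_0\subset\fn$. Hence $A$ is Cohen-Macaulay over a neighborhood of $y$ if and only if $A_{\fm_y}$ is Cohen-Macaulay.

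Since $\fm_y=\fn A+I^-+I^+$, the complex $\RG_{\fm_y}(A)$ is obtained by applying $\RG_\fn$ to the total complex of
\[
A\longrightarrow\Ce_-\oplus\Ce_+\longrightarrow\Ce_-\otimes_A\Ce_+ .
\]
The last term is built from modules $A_{fg}$, with $f$ of positive and $g$ of negative weight. Some product $f^bg^c$ lies in $\fn$, so $\RG_\fn$ kills this term. Thus $\RG_{\fm_y}(A)\cong\RG_\fn(\cP)[-1]$. By local duality on $Y$, the Matlis dual of $\cH^j(\Omega_i)_y$ is therefore $H^{n+1-j}_{\fm_y}(A)_{-i}$. As $\dim A_{\fm_y}=n+1$, this proves $(1)\Leftrightarrow(2)$.

Finally, assume (3) for some dualizing complex. The module $\kappa=A/\fm_y$ is killed by $I^+$ and $I^-$, so
\begin{align*}
\RHom_A(\kappa,\omega_A)[1]&\cong\RHom_A(\kappa,\RG_+(\omega_A)[1])\\
&\cong\bD_Y(\kappa\otimes^{\mathbf L}_A\RG_-(A))\cong\bD_Y(\kappa).
\end{align*}
This complex is bounded, so $\omega_A$ has finite injective dimension at $\fm_y$. A Noetherian local ring with a nonzero finite module of finite injective dimension is Cohen-Macaulay \cite[Section 9.6]{BH93}. This applies to $A_{\fm_y}$ for every closed point $y\in B$.
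\end{proof}

\begin{cor}\label{DG}
For a log flip of type $a$, statement {\rm (G)} holds if and only if $\cA$ is Cohen-Macaulay. It implies {\rm (D)}, and it implies that $X^-$ and $X^+$ are $D$-Cohen-Macaulay. If $X^-$ is $D$-Cohen-Macaulay, then {\rm (D)} and {\rm (G)} are equivalent.
\end{cor}

\begin{proof}
We have $\cK=\cA(a)\otimes L$ for the line bundle $L=\cO_Y(K-aD)$. So the canonical module is invertible by Lemma \ref{divisors}, which gives the first claim. Twisting the dualizing complex by $L^{-1}$ turns Theorem \ref{criterion}(3) into (D). The rest follows from Theorem \ref{criterion} and Lemma \ref{charts}, since the preimage of $Y\setminus B$ lies in $W^-$.
\end{proof}

Vanishing theorems control $\Omega$ one weight at a time, as follows.

\begin{lem}\label{weight}
Let $X^-$ and $X^+$ be $D$-Cohen-Macaulay, and fix $i\in\bZ$. Suppose that for one choice of sign,
\[
R^j\pi^\pm_*\cO(K+iD)=0\quad\text{and}\quad R^j\pi^\mp_*\cO(-iD)=0\qquad\text{for all }j>0 .
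\]
Then $\Omega_i$ is concentrated in degree $0$.
\end{lem}

\begin{proof}
The second vanishing and \eqref{cech} give $\RG_\mp(\cA)_{-i}=0$. Hence $\Omega_i\cong\RR\pi^\pm_*\cO(K+iD)$ by \eqref{tri2} and \eqref{groth}.
\end{proof}

\section{Log canonical flips and flops}

In this section $k$ has characteristic zero. We use three known results.
\begin{enumerate}
\item[(a)] A finite union of lc centers of an lc pair, with its reduced structure, is Du Bois \cite[Theorem 1.4]{KK10}.
\item[(b)] Let $R$ be a reduced $\bC$-algebra of finite type, and let $f$ be a nonzerodivisor such that $R/fR$ is Du Bois. Then $f$ acts injectively on every $H^j(\omega_R^\bullet)$ \cite[Theorem 3.6]{MSS17}.
\item[(c)] Let $X$ be lc, let $\pi:X\to Y$ be projective, and let $E$ be a $\bQ$-Cartier Weil divisor such that $E-K_X$ is $\pi$-ample. Then $R^j\pi_*\cO(E)=0$ for $j>0$ \cite[Theorem 1.7]{Fuj14}.
\end{enumerate}
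Together, (a) and (b) apply to a Cartier divisor which occurs with coefficient one in an lc boundary. Passing to tensor powers allows any positive coefficient. See \cite{AH12,Kov11} for related results on higher direct images under a resolution.

\begin{lem}\label{power}
Let $V=\Spec R$ be a normal variety and let $0\ne h\in R$. Suppose that $(V,\Delta+\epsilon\dv h)$ is lc, where $\Delta\ge0$ and $\epsilon>0$. Then $h$ acts injectively on every $H^j(\omega_R^\bullet)$. In particular, if $R_h$ is Cohen-Macaulay, then so is $R$.
\end{lem}

\begin{proof}
The data descend to a finitely generated field. Neither the hypothesis nor the conclusion is affected by extending the base field and working on each connected component. So we may assume $k=\bC$.

Choose an integer $N\ge1/\epsilon$. Let $h_1,\dots,h_N$ be the pullbacks of $h$ to $V^N$, and let $\Delta_N$ be the sum of the pullbacks of $\Delta$. A product of log resolutions shows that $(V^N,\Delta_N+\epsilon\sum_\nu\dv h_\nu)$ is lc. So for every divisor $E$ over $V^N$, its log discrepancy $\ell(E)$ with respect to $(V^N,\Delta_N)$ satisfies
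\[
\ell(E)\ \ge\ \epsilon\sum_\nu\ord_E(h_\nu)\ \ge\ \min_\nu\ord_E(h_\nu).
\]
Take a log resolution of $(V^N,\Delta_N)$ and of the ideal $(h_1,\dots,h_N)$, and let $f$ be a general linear combination of the $h_\nu$. On the resolution, $\dv f$ is the sum of $\sum_E\min_\nu\ord_E(h_\nu)\,E$ and a general member of a free linear system. By Bertini's theorem and the inequality above, $(V^N,\Delta_N+\dv f)$ is lc.

Hence every component of $\dv f$ has multiplicity one and is an lc center. Since $R^{\otimes N}$ is normal, $R^{\otimes N}/(f)$ has no embedded primes. So this ring is reduced, and it is Du Bois by (a). By (b), $f$ acts injectively on the cohomology of $\omega^\bullet_{R^{\otimes N}}=(\omega_R^\bullet)^{\otimes N}$.

Now suppose that $\xi\in H^j(\omega_R^\bullet)$ satisfies $h\xi=0$. Then $\xi^{\otimes N}$ is killed by every $h_\nu$, and hence by $f$. So $\xi^{\otimes N}=0$, and $\xi=0$ by the K\"unneth formula. It follows that $H^j(\omega_R^\bullet)$ embeds in $H^j(\omega^\bullet_{R_h})$, which gives the last statement.
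\end{proof}

Next we lift boundaries from $X^-$ to $W$. The corresponding statement for Cox rings is due to Kawamata and Okawa \cite{KO15}.

\begin{lem}\label{lift}
Let $Y$ be affine, and let $(X^-,\Xi)$ be an lc pair with $K+\Xi\sim_\bQ0$. Then $(W,\Xi_W)$ is lc.
\end{lem}

\begin{proof}
Choose a rational $m$-canonical form $\sigma$ with $\dv\sigma=-m\Xi$, and put $\sigma'=\sigma\otimes(dt/t)^m$. The varieties $W$ and $X^-\times\bP^1$ have the same function field $k(Y)(t)$. The divisor of $\sigma'$ on the first is $-m\Xi_W$, by Lemma \ref{divisors}. On the second it is $-m\Xi'$, where $\Xi'=\Xi\times\bP^1+X^-\times\{0,\infty\}$. The pair $(X^-\times\bP^1,\Xi')$ is lc.

A divisor $E$ over $W$ has a center on $Y$. By properness, it also has a center on $X^-\times\bP^1$. Its discrepancy with respect to either pair is $\ord_E(\sigma')/m$, so this number is at least $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
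By Lemma \ref{charts} and Theorem \ref{criterion}, it remains to show that $\cA$ is Cohen-Macaulay when $X^-$ is $D$-Cohen-Macaulay. We may assume that $Y$ is affine. Choose $d>0$ such that $-dD$ is Cartier and very ample on $X^-$.

We first reduce the nef case to the ample case. As $\cO_Y(dD)$ is globally generated, the base locus of $|dD|$ on $X^-$ lies in the exceptional locus. So some $H\in|dD|$ contains no lc center. For a small rational $\delta>0$, the pair $(X^-,\Delta+\delta H)$ is lc and $-(K+\Delta+\delta H)$ is ample.

Assume now that $-(K+\Delta)$ is ample. Let $s\in A_{-d}$ be a general member of a finite-dimensional space of sections without base points on $X^-$, and let $G$ be its divisor. Choose a rational $0<\epsilon<1$ such that $-(K+\Delta+\epsilon G)$ is ample. Let $G'$ be a general member of $|-l(K+\Delta+\epsilon G)|$, with $l$ large and divisible. By Bertini's theorem,
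\[
\Xi=\Delta+\epsilon G+\tfrac1l G'
\]
satisfies the hypotheses of Lemma \ref{lift}. Thus $(W,\Xi_W)$ is lc, and $\Xi_W\ge\epsilon G_W=\epsilon\dv_W(s)$. The ring $A_s$ is Cohen-Macaulay by Lemma \ref{charts}. So $A$ is Cohen-Macaulay by Lemma \ref{power}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $a>0$, then $-K$ is $\pi^-$-ample, and if $a=0$, then it is $\pi^-$-nef. So part (1) and the last sentence of part (2) follow from Theorem \ref{pairs} with $\Delta=0$, together with Corollary \ref{DG}.

For the rest of part (2), Corollary \ref{DG} allows us to assume that $X^\pm$ are $D$-Cohen-Macaulay. By Theorem \ref{criterion}, we must decide when $\Omega$ is concentrated in degree $0$. Since $\pi^\pm$ are crepant, $X^+$ is lc. By (c), Lemma \ref{weight} applies with the upper sign for $i>0$, and with the lower sign for $i<0$. Only $\Omega_0$ remains. In weight $0$, the triangle \eqref{tri1} reads
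\[
\Omega_0\longrightarrow\RR\pi^-_*\omega_{X^-}\oplus\RR\pi^+_*\omega_{X^+}\longrightarrow\omega_Y^\bullet .
\]
The second map is the sum of the traces, and it is surjective on $\cH^0$. Hence $\Omega_0$ has no higher cohomology if and only if \eqref{trace} is bijective for all $j>0$.
\end{proof}

\begin{exmp}\label{elliptic}
Let $A=k[x_0,x_1,x_2,y_0,y_1]/(c(x))$, where $c$ is a smooth cubic, the $x_\nu$ have weight $1$, and the $y_\nu$ have weight $-1$. Lemma \ref{rings} gives a log flip with $K\sim2D$, which becomes a flip on replacing $D$ by $K$. The variety $X^-$ is a family of simple elliptic singularities over $\bP^1$, so it is Gorenstein and lc. However, $R^1\pi^-_*\omega_{X^-}=H^2_{(y_0,y_1)}(A)_2\neq0$. So the ``canonical vanishing'' used in \cite{Yeu19} fails here, while Theorem \ref{main}(1) applies.
\end{exmp}

\section{Isolated singularities and positive characteristic}

We prove Theorem \ref{other} using standard arguments with multiplier ideals and with the trace of Frobenius. By Corollary \ref{DG}, it is enough to show that $\cA$ is Cohen-Macaulay. So we take $Y$ affine, with $K\sim aD$ and $a\in\{0,1\}$.

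\begin{proof}[Proof of Theorem \ref{other}(1) and (2)]
We claim that
\begin{equation}\label{KV}
H^j(X^\pm,\cO(K+iD))=0\qquad\text{for }j>0\text{ and }\pm i\ge0 .
\end{equation}
We have $-iD\sim K-(i+a)D$. Granting the claim, Lemma \ref{weight} therefore applies with the upper sign for $i\ge0$, and with the lower sign for $i<0$. Theorem \ref{criterion} then finishes the proof.

The proof of \eqref{KV} is the same for both signs, so let $X=X^+$ and $i\ge0$. Let $S\subset X$ be the non-klt locus in case (1), and the non-strongly $F$-regular locus in case (2). By hypothesis $S$ is finite over $Y$. So coherent sheaves supported on $S$ have no higher cohomology.

In case (1), let $g:X'\to X$ be a log resolution of $X$ and $D$. The relative Kawamata-Viehweg theorem \cite[Theorem 1-2-3]{KMM87} shows that $\cO(K_{X'}+\lceil ig^*D\rceil)$ has no higher direct images on $X$ or on $Y$. So its direct image $\cF\subset\cO_X(K+iD)$ has no higher cohomology. Over the klt locus, all discrepancies exceed $-1$, and so $\cF=\cO_X(K+iD)$ there. This proves \eqref{KV}.

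In case (2), only $j=1$ matters. By Serre vanishing, there is $c>0$ such that $cD$ is Cartier on $X$ and $H^1(X,\cO(K+lD))=0$ for all $l\ge c$. Choose $0\ne s\in A_{-c}$, with divisor $G$ on $X$. In characteristic $p$, consider the composition
\[
F^e_*\cO(K+(p^ei+c)D)\xrightarrow{\ s\ }F^e_*\cO(K+p^eiD)\xrightarrow{\ \Tr\ }\cO(K+iD).
\]
It is the $\omega_X$-dual of the reflexive twist of $\cO\to F^e_*\cO(G)$ by $-iD$. For $e\gg0$, this last map splits locally on $X\setminus S$, by strong $F$-regularity. So the cokernel of the composition is supported on $S$. Its kernel has no $H^2$, because the fibers have dimension at most one. The composition is therefore surjective on $H^1$, and \eqref{KV} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{other}(3)]
A Frobenius splitting $\phi$ of $Y$ extends to $k(Y)$. It maps $\cO_Y(piD)$ into $\cO_Y(iD)$, as one checks in codimension one. Hence $\sum f_it^i\mapsto\sum\phi(f_{pi})t^i$ is a Frobenius splitting of $A$. Dually, $\Tr:F_*\omega_A\to\omega_A$ is surjective. This map sends weight $pi$ to weight $i$, and kills the other weights.

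By Lemma \ref{divisors}, $\omega_A$ is free on a generator $\varpi$ of weight $-1$. So $\varpi=\Tr(s\varpi)$ for some $s\in A_{1-p}$. It follows that the map $A\to F_*A$, $x\mapsto sx^p$, is a split injection. So are its iterates $x\mapsto s^{1+p+\dots+p^{e-1}}x^{p^e}$.

Suppose that $\fp$ is a generic point of the non-Cohen-Macaulay locus. Then $s\in\fp$, by Lemma \ref{charts}. For $j<\dim A_\fp$, the module $H^j_\fp(A_\fp)$ has finite length, so it is killed by a power of $s$. The iterates act injectively on this module, and they act as zero for $e\gg0$. Hence the module vanishes for all such $j$, a contradiction.
\end{proof}

\section{Flips and flops without duality}

Fix $a\in\{0,1\}$. We construct rings $A$ as in Lemma \ref{rings}, with $\omega_A\cong A(a)$, such that $W^\pm$ are Cohen-Macaulay but $A$ is not. The resulting log flip is a strongly crepant flop if $a=0$, and a flip if $a=1$. The varieties $X^\pm$ are Gorenstein, and both (D) and (G) fail by Corollary \ref{DG}.

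\begin{proof}[Proof of Theorem \ref{counter}(1)]
\emph{The base.} Let $T=\Spec C$ be the affine cone over the Segre embedding of $(\bP^1)^3$, with vertex $o$. Give the coordinates $x_\nu$ and $y_\nu$ of the $\nu$-th factor the weights $1$ and $-1$. The eight generators of $C$ then have weights $\pm1$ and $\pm3$. The set $V(I^+)\subset T$ is the cone over the three lines on which two of the $x_\nu$ vanish. Likewise $V(I^-)$ is a cone over three lines. Both have dimension two, and they meet only in $o$.

Let $T^\circ$ be the complement of their union. At each point of $T^\circ$, some generator of weight $\pm1$ is nonzero. So $T^\circ$ is a $\bG_m$-torsor over a smooth variety $Q$, which is the complement of one point in $\Spec C_0$.

Let $\Theta_\nu\subset T$ be the divisor $x_\nu y_\nu=0$. Then $\Theta=\sum\Theta_\nu$ is the toric boundary, so $(T,\Theta)$ is lc. There is a rational $4$-form $\vartheta$ of weight $0$ with $\dv\vartheta=-\Theta$.

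\emph{The cover.} Put $(w_1,w_2,w_3)=(0,0,3a)$. Let $M_\nu$ be the weight $2w_\nu$ part of $H^0(T,\cO(2\Theta_\nu))$. It is a finite $C_0$-module, and it restricts to a line bundle on $Q$. Choose a finite-dimensional subspace $\Lambda_\nu$ which generates $M_\nu$, and a general $b_\nu\in\Lambda_\nu$. By Bertini's theorem on $Q$, the divisors $\Sigma_\nu=\dv b_\nu+2\Theta_\nu$ are smooth and meet transversally on $T^\circ$. They are nonzero, because $2\Theta_\nu$ is not principal. Hence adjoining the $\sqrt{b_\nu}$ to $\bC(T)$ gives a field of degree $8$, in which the integral closure of $C$ is
\[
\widetilde A=\bigoplus_{S\subset\{1,2,3\}}H^0\Bigl(T,\cO\bigl(-\textstyle\sum_{\nu\in S}\Theta_\nu\bigr)\Bigr)\,\prod_{\nu\in S}\sqrt{b_\nu}.
\]
Give $\sqrt{b_\nu}$ the weight $w_\nu$. The cover $\Spec\widetilde A\to T$ is flat over the smooth variety $T\setminus\{o\}$, so its total space is Cohen-Macaulay there. The preimage of $T^\circ$ is smooth. The form $\varpi=\vartheta/\sqrt{b_1b_2b_3}$ has neither zeros nor poles on $\Spec\widetilde A$, and it has weight $-3a$.

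Define $A=\widetilde A^{\mu_3}$, graded by $A_i=\widetilde A_{3i}$. It is a normal domain of dimension four. By integrality, the sets $V(I^\pm)$ for $\widetilde A$ are the preimages of those for $C$. So the sets $V(I^\pm)$ for $A$ have dimension two. They are cut out by $A_{\pm1}$, which contains the generator of $C$ of weight $\pm3$ and the cubes of those of weight $\pm1$. Since $\mu_3$ acts freely in codimension one, $\omega_A=A\varpi\cong A(a)$. Thus Lemma \ref{rings} applies. The varieties $W^\pm$ are finite quotients of Cohen-Macaulay varieties, so they are Cohen-Macaulay. The set $B$ is finite. Moreover $Y\setminus B$ is smooth, being the quotient of the preimage of $T^\circ$ by a free action.

\emph{Depth.} The divisor $\Theta_1$ has two components, whose ideals $\fp$ and $\fp'$ add up to the ideal of $o$. With $J=\fp\cap\fp'$, we have an exact sequence
\[
0\to C/J\to C/\fp\oplus C/\fp'\to\bC\to0 .
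\]
So $H^1_o(C/J)$ is nonzero in weight $0$. As $C$ is normal, this module embeds in $H^2_o(J)$. Now $J\sqrt{b_1}$ is a summand of $\widetilde A$, and $w_1=0$. Hence $H^2_o(\widetilde A)$ has nonzero $\mu_3$-invariants, and $A$ is not Cohen-Macaulay.

\emph{Singularities.} Let $T'=T$ if $a=0$, and $T'=T\setminus V(I^+)$ if $a=1$. The module $M_\nu$ contains $C_{2w_\nu}$, which has no common zero on $T'$. So the fractional ideal $\Lambda_\nu\cO_{T'}$ contains $\cO_{T'}$. Take a log resolution of $(T',\Theta)$ and of these three fractional ideals. On it, $\dv b_\nu=P_\nu-N_\nu$, where $N_\nu\ge0$ is fixed and $P_\nu$ is a general member of a free linear system. Therefore the divisor
\[
\dv\bigl(\vartheta^2/(b_1b_2b_3)\bigr)=2\dv\vartheta+\textstyle\sum N_\nu-\sum P_\nu
\]
has simple normal crossing support and coefficients at least $-2$. This says that $(T',\frac12\sum\Sigma_\nu)$ is lc. Log canonicity ascends and descends along finite crepant morphisms \cite[Proposition 5.20]{KM98}. So the preimage of $T'$ in $\Spec\widetilde A$ is lc, and so is its quotient by $\mu_3$. Hence $X^+$ is lc, and $X^-$ is lc as well if $a=0$.

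\emph{Compactification.} By resolution of singularities, there is a projective variety $\overline Y\supset Y$ which is smooth outside $B$. Extend $D$ to $\overline Y$, as a canonical divisor if $a=1$. The algebra $\bigoplus\cO_{\overline Y}(iD)$ defines a log flip of projective threefolds with the required properties. Products with projective spaces, again with $D=K$ if $a=1$, give all higher dimensions.
\end{proof}

\begin{rem}
Over a suitable field of characteristic zero, the flop over affine $Y$ can be made to have irreducible exceptional curves. Take $a=0$, and choose the $\Lambda_\nu$ to be cyclic permutations of each other. Carry out the construction over the function field $k'$ of $\Lambda_1\times\Lambda_2\times\Lambda_3\times\mathbb A^3$, with $b_\nu$ the generic members. The group $G=(\bZ/2)^3\rtimes\bZ/3$ acts faithfully on $k'$, permuting the $\Lambda_\nu$ and acting on $\mathbb A^3$ by signed permutations. It acts semilinearly on $A$, by signed permutations of the $\sqrt{b_\nu}$. This action is transitive on the components of $V(I^+)$, and on those of $V(I^-)$. Galois descent gives the desired example over $(k')^G$.
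\end{rem}

In positive characteristic, we use a Frobenius pullback of the tautological bundle on a Grassmannian. This bundle, and the Euler characteristic computation below, come from Totaro's counterexamples to Kodaira vanishing \cite[Theorem 2.1]{Tot19}, which build on \cite{HL93}.

\begin{proof}[Proof of Theorem \ref{counter}(2)]
Choose a power $q=p^e\ge4$ of the characteristic, and put $N=q+4+a$. Let $Z$ be the Grassmannian of rank two quotients of $k^N$, with universal quotient $\cU$ and $\cO(1)=\det\cU$. Put
\[
E^+=(F^{e*}\cU)(1),\qquad E^-=\cO(1)^{\oplus(2+a)},\qquad E=E^+\oplus E^- .
\]
These bundles are ample and globally generated, and $\det E=\cO(N)=\omega_Z^{-1}$.

Let $A=H^0(Z,\Sym E)$, where $E^\pm$ has weight $\pm1$. This is the section ring of the ample line bundle $\cO_{\bP(E)}(1)$, so it is a finitely generated normal domain. The complement of the vertex $o$ in $W$ is the complement of the zero section in $\Spec_Z\Sym E$, so it is smooth. The set $V(I^\pm)$ is cut out by $H^0(Z,E^\pm)\subset A_{\pm1}$, and its codimension is the rank of $E^\pm$. The canonical bundle of $\Spec_Z\Sym E$ is the pullback of $\omega_Z\otimes\det E\cong\cO_Z$, with a generator of weight $2-(2+a)=-a$. So $\omega_A\cong A(a)$, Lemma \ref{rings} applies, and $X^\pm$ are smooth.

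By the splitting principle, in the Grothendieck group of $Z$ we have
\[
[E^+]=[(\Sym^q\cU)(1)]-[(\Sym^{q-2}\cU)(2)] .
\]
The two bundles on the right are defined over $\bZ$. So their Euler characteristics can be computed in characteristic zero, by the Borel-Weil-Bott theorem. They are the dimensions of the irreducible representations of $\mathrm{GL}_N(\bC)$ with highest weights $(q+1,1)$ and $(q,2)$, namely
\[
\frac{q+1}{q+2}\binom{N+q}{q+1}(N-1)\qquad\text{and}\qquad\frac{q-1}{q+1}\binom{N+q-1}{q}\binom N2 .
\]
The first is smaller than the second if and only if $N(q^2-q-4)>2q(q+1)$. This holds because $N>q+1$ and $q^2-q-4\ge2q$. Thus $\chi(Z,E^+)<0$, and $H^j(Z,E)\ne0$ for some $j$ with $0<j\le\dim Z<\dim\bP(E)$. This group equals $H^j(\bP(E),\cO_{\bP(E)}(1))$, which is a summand of $H^{j+1}_o(A)$. Hence $A$ is not Cohen-Macaulay.

Finally, $A_0=\bigoplus_mH^0(Z,\Sym^mE^+\otimes\Sym^mE^-)$. So $Y$ is the affine cone over the smooth variety $\bP(E^+)\times_Z\bP(E^-)$, polarized by $\cO(1,1)$. The corresponding projective cone $\overline Y$ is smooth outside its vertex. Extending $D$ to $\overline Y$ as in the previous proof gives smooth projective examples, of dimension $2q+3a+7$.
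\end{proof}

\end{document}
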